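\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\kk}{\mathfrak K}
\newcommand{\ee}{\mathbf e}
\newcommand{\Trop}{\mathcal T}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Conv}{Conv}

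\begin{document}

\title{Computing tropical varieties in time $(nd)^{O(n)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a randomised algorithm which computes the tropical variety of any ideal generated in degree at most $d$ in $n$ variables over $\QQ_p$, $\FF_p(\!(t)\!)$ or $\QQ(\!(t)\!)$ in time $(nd)^{O(n)}$ times a polynomial in the input length. For an output by simplicial cones this is optimal up to the constant in the exponent. Along the way we prove that, in every residue characteristic, the tropical variety is a union of at most $(Cd)^n$ convex polyhedra, although a polyhedral complex on it may need $d^{\Omega(n^2)}$ cells.
\end{abstract}
\maketitle

\section{Introduction}

Solving polynomial equations of degree $d$ in $n$ variables takes time roughly polynomial in the B\'ezout number $d^n$. It is natural to ask whether their tropical variety can be computed equally fast.

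The standard method goes back to Bogart, Jensen, Speyer, Sturmfels and Thomas \cite{BJSST} and traverses a Gr\"obner fan. Chan and Maclagan \cite{CM} developed Gr\"obner bases over valued fields. Markwig and Ren \cite{MR} proved that the tropical variety $\Trop_\nu(I)$ over a complete discretely valued field is the slice at height $-1$ of a fan $\Trop(\pi^{-1}I)$ defined over a power series ring. They deduced that it can be computed in finite time if $I$ is homogeneous and the fan is pure and connected in codimension one.

These methods involve Gr\"obner bases, and the general degree bound of Joswig and Schr\"oter for tropical bases \cite{JS} is doubly exponential. Other methods use projections \cite{BG,HT} or triangular sets \cite{HR}. G\"orlach, Ren and Zhang \cite{GRZ} compute zero-dimensional tropical varieties from a Gr\"obner basis with polynomially many operations; in positive dimension the Gr\"obner walk remains. Bounds of B\'ezout type on the number of faces are known for prevarieties \cite{GV}.

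In this article we replace the finite time of \cite{MR} by $(nd)^{O(n)}S^{O(1)}$ bit operations, where $S$ is the input length, and we drop the hypotheses on $I$ (Theorem~\ref{thm:main}). No algorithm which outputs a polyhedral complex can be this fast. We output convex polyhedra which may cross, and we prove that $(Cd)^n$ of them suffice (Theorem~\ref{thm:count}).

The main difficulty is positive residue characteristic, where algebraic functions need not have Puiseux expansions. In Section~\ref{sec:plus} we find a substitute in the theorems of Hochster--Huneke \cite{HH} and Bhatt \cite{Bha} on absolute integral closures. In Section~\ref{sec:cells} we use it to cut a finite cover of a torus into few convex cells. Section~\ref{sec:trop} relates the cells to tropical varieties, Section~\ref{sec:comp} contains the algorithm, and Section~\ref{sec:opt} the lower bounds.

Several ideas are borrowed. The cells are domains of convergence, as for amoebas \cite{FPT}. The norm $\|\omega\|_\xi$ below is a variant of Temkin's K\"ahler norm \cite{Tem}. Sections of adjoint bundles are obtained from absolute integral closures in \cite{BMP}. Patterns are counted by linear independence in \cite{RBG}, and the perturbation in Section~\ref{sec:trop} is Canny's \cite{Can}.

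The algorithm is of Monte Carlo type, computes the tropical variety as a set, and has not been implemented. Its factor $n^{O(n)}$ is necessary for an output by simplicial cones. We do not know whether it is necessary for an output by inequalities.

\section{Tracing norms to the absolute integral closure}\label{sec:plus}

In this section we prove a continuation principle for approximate idempotents. We first fix the notation.

\begin{convention}\label{con:field}
Unless stated otherwise, $K$ is complete for a discrete valuation $\nu$, with ring of integers $\OO$, uniformizer $\varpi$ of valuation $1$, and residue field $\kk$ of characteristic $p>0$. We put $|c|=2^{-\nu(c)}$ and take logarithms to base $2$. Signs are as in \cite{MR}: the set $\Trop_\nu(I)$ consists of the vectors $\log|z|$, where $z$ is a zero of $I$ in the torus over a valued extension of $K$ \cite[Section 3.2]{MS}.

Let $A=K[x_1^{\pm1},\dots,x_r^{\pm1}]$, with fraction field $F$. For a domain $\mathcal R$, let $\mathcal R^+$ be its integral closure in an algebraic closure of its fraction field. Unit vectors are written $\ee_i$.
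\end{convention}

\begin{definition}[sheets, negligible elements]
For $u\in\RR^r$ let $|\sum c_ax^a|_u=\max|c_a|2^{a\cdot u}$, and let $F_u$ be the completion of $F$. A \emph{sheet} over $u$ of an integral $A$-algebra is a multiplicative seminorm $|\cdot|_\xi$ extending $|\cdot|_u$. Let $\|f\|_u$ be the maximum of $|f|_\xi$ over these sheets. We call $f$ \emph{bounded} at $u$ if $\|f\|_u\le1$, and \emph{small} at $u$ if $\|f\|_u<1$. An element of $A^+$ is \emph{negligible} if it is a finite sum of elements of $A^+$, each small at some point. We call $u$ \emph{generic} if $1,u_1,\dots,u_r$ are linearly independent over $\QQ$.
\end{definition}

If $f$ has characteristic polynomial $T^k+\sum a_jT^{k-j}$, then $\|f\|_u=\max|a_j|_u^{1/j}$. So $\log\|f\|_u$ is a maximum of finitely many rational affine functions. In particular it is convex, and an element bounded at a generic point is bounded near it. We often use the \emph{maximum principle}: a non-positive convex function which vanishes at a relative interior point of its domain is zero.

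\begin{theorem}[{\cite{HH}, \cite[Theorem 1.1 and its footnote]{Bha}, \cite{BMP}}]\label{thm:CM}
Let $\mathcal R$ be an excellent local domain of residue characteristic $p>0$. Every system of parameters of $\mathcal R$ is a regular sequence on the $p$-adic completion of $\mathcal R^+$.
\end{theorem}

Below, $t=(t_1,\dots,t_k)$ are auxiliary torus variables, and $\hat A=A[t^{\pm1}]$.

\begin{lemma}\label{lem:redistribute}
Let $Q\subset\RR^r$ be a rational polytope and $u_1,\dots,u_k\in\QQ^r$. Let $f=\sum f_i$ in $A^+$, with $f$ bounded on $Q$ and $f_i$ bounded at $u_i$. Then $f=\sum f_i'$ in $\hat A^+$, where $f_i'$ is bounded on $Q\times0$ and at $(u_i,-\ee_i)$, and is small at the latter point if $f_i$ is small at $u_i$.
\end{lemma}
\begin{proof}
Let $\mathcal R\subset\hat A$ consist of the elements bounded on $Q\times0$ and at all $(u_i,-\ee_i)$. It is a normal, finitely generated $\OO$-algebra, and the same bounds cut out $\mathcal R^+$ in $\hat A^+$. Put $\theta=t_1\cdots t_k$ and $t_0=\varpi/\theta$. A term $t_0^{n_0}\cdots t_k^{n_k}x^a$ lies in $\mathcal R$ if and only if $n_0\ge\max_{u\in Q}a\cdot u$ and $n_i\ge a\cdot u_i$ for all $i$. Hence $\mathcal R$ is free over $\OO[t_0,\dots,t_k]/\langle t_0\cdots t_k-\varpi\rangle$, and $t_1,\dots,t_k,t_0$ is a regular sequence on $\mathcal R$.

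Choose rational $\epsilon_i\ge0$ with $\|f_i\|_{u_i}\le2^{-\epsilon_i}$, positive where possible, and a large integer $N$. Let $\mathfrak a=\langle t_i^{N+\epsilon_i}\mid i\ge1\rangle\subset\mathcal R^+$. We claim that $t_0^N$ is a non-zero-divisor modulo $\mathfrak a$. This can be checked at the maximal ideals of a finite extension of $\mathcal R$ containing the generators, and only those containing all $t_i$ matter. There $t_0^N$ and the generators are part of a system of parameters. As $\mathfrak a$ contains a power of $p$, the claim follows from Theorem~\ref{thm:CM}.

For large $N$, both $\theta^Nf$ and $\varpi^Nf_i/t_i^{N+\epsilon_i}$ lie in $\mathcal R^+$. Thus $t_0^N\theta^Nf\in\mathfrak a$, and so $\theta^Nf=\sum t_i^{N+\epsilon_i}c_i$ with $c_i\in\mathcal R^+$. Take $f_i'=t_i^{N+\epsilon_i}c_i/\theta^N$.
\end{proof}

Let $g\in\hat A^+$ be bounded on $U\times0$, with $U\subset\RR^r$ open. In the coefficients of its minimal polynomial, all terms involving $x$ are then small on $U\times0$. Dropping them and reducing modulo $\varpi$ gives a monic $\chi_g\in\kk[t^{\pm1}][T]$. At every sheet over $U\times0$, the residues of the conjugates of $g$ are the roots of $\chi_g$.

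\begin{lemma}\label{lem:negligible}
If $f\in\hat A^+$ is negligible and bounded on $U\times0$, then its residue at a sheet over $U\times0$ does not lie in $\ov\kk^*$. In particular, $\|f\|_u\ne1$ for negligible $f\in A^+$ and generic $u$.
\end{lemma}
\begin{proof}
Shrink $U$ to a rational cube. By Lemma~\ref{lem:redistribute}, after adding variables to $t$ and extending the sheet, $f=\sum f_i$ with $f_i$ bounded on $U\times0$ and small at a point $(u_i,\lambda_i)$. All non-leading coefficients of $\chi_{f_i}$ then have negative degree for the weight $\lambda_i$.

The residues $\ov f_i$ generate a domain which is finite over $\ov\kk[t^{\pm1}]$. Choose a $\ov\kk[t^{\pm1}]$-linear form $\mu$ on it with $\mu(1)\neq0$. By the linear recurrence which $\chi_{f_i}$ defines, the $\lambda_i$-degree of $\mu(\ov f_i^{\,j})$ tends to $-\infty$ with $j$. If $\ov f=c\in\ov\kk^*$, then $c^{p^j}\mu(1)=\sum_i\mu(\ov f_i^{\,p^j})$. For large $j$, no monomial of $\mu(1)$ occurs on the right, a contradiction. For the last claim, note that the residue field at a generic point is $\kk$.
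\end{proof}

\begin{proposition}\label{prop:continue}
Let $f\in A^+$, with $f^2-f$ small on a full-dimensional rational cube $Q$. Suppose $f=f_1+\dots+f_k$ in $A^+$, with $f_1$ bounded at $u_1\in\QQ^r$ and $f_i$ small at $u_i\in\QQ^r$ for $i\ge2$. Let $\Pi\subset\RR^{r+1}$ be the interior of $\Conv(Q\times0,(u_1,-1))$, and let $v\in\Pi\cap(Q\times\RR)$ be generic. Give $t'=(t_2,\dots,t_k)$ the weight $0$. Then there is an $f'$, integral over $K(t')[x^{\pm1},t_1^{\pm1}]$, such that $f'^2-f'$ is small on $\Pi$ and $f'-f$ is small at $v$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:redistribute} gives a $g\in\hat A^+$, bounded on $\Pi$, such that $f-g$ is negligible. Fix a sheet over $v$. The others arise from it by automorphisms $\gamma$ of $\hat A^+$ over $\hat A$. The element $\gamma(f-g)-\gamma'(f-g)$ is negligible and bounded near $v$, and $\ov{\gamma f}\in\{0,1\}$. By Lemma~\ref{lem:negligible}, $\ov{\gamma g}=\ov{\gamma'g}$ therefore implies $\ov{\gamma f}=\ov{\gamma'f}$.

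So $\ov{\gamma g}\mapsto\ov{\gamma f}$ is a function from the roots of $\chi_g$ to $\{0,1\}$. It is constant on conjugacy classes over $\kk(t')$, because automorphisms of the residue field lift to the decomposition group. Hence it is given by a polynomial over $\kk(t')$. Lift this to $\psi\in K(t')[T]$ and take $f'=\psi(g)$.
\end{proof}

\section{Tracing sheets to convex cells}\label{sec:cells}

In this section we group the sheets of a finite cover of the torus into convex cells. The key step is to find, for each cell, a rational function of low degree which has absolute value $1$ on it and smaller values elsewhere. The model is a polynomial $h=\sum c_ax^a$: the cells are the regions where one term dominates, and the functions are $c_ax^a/h$.

\begin{convention}\label{con:cover}
Let $B=A[y_1,\dots,y_c]/\langle y_j^\delta-G_j\rangle$, where $G_j\in K[x,y]$ has degree less than $\delta$. Put $D=\delta^c$, $\rho=c(\delta-1)$ and $L=B\otimes F$. Let $B_j$ be the image of the polynomials of degree at most $j$, and let $J$ be the Jacobian with respect to $y$. Fix a non-zero-divisor $h_0\in B_{m_0}$ divisible by $J$ and by all $x_i-1$. Put $m=m_0+3\rho$, and assume $\#\kk>D(D\rho+1)^r$.
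\end{convention}

The algebra $B$ is free on the $y^\gamma$ with $0\le\gamma_j<\delta$. The equations give
\begin{equation}\label{eq:degree}
\dim B_j\le D\tbinom{j+r}{r},\qquad \log\|z\|_u\le j\max(0,u_1,\dots,u_r)+O(1)\quad\text{for }z\in B_j.
\end{equation}
Let $\omega:B\to A$ take the coefficient of $(y_1\cdots y_c)^{\delta-1}$. The pairing $\omega(zz')$ is perfect, and $\Tr(z)=\omega(Jz)$ \cite{SS}. The dual basis $y^{\gamma*}$ consists of the coefficients of the Bezoutian, so $y^{\gamma*}\in B_{\rho-|\gamma|}$. Let $\res(z)$ be the constant term of $\omega(z)$.

As $L$ is \'etale, $L\otimes F_u=\prod_\xi L_\xi$ is a product of fields indexed by the sheets over $u$. Let $e_\xi$ be the idempotents, and let $\|\omega\|_\xi$ be the operator norm of $\omega:L_\xi\to F_u$. For generic $u$, the field $F_u$ consists of the Laurent series which converge at $u$. In that case $B$ is dense in $L\otimes F_u$ and $\res$ extends continuously.

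For a non-zero-divisor $h$, let $\mathcal B(h,u)$ consist of the elements of $hB$ bounded at $u$. Let $\mathcal N(h)$ consist of the finite sums of elements of $hB$, each small at some point.

\begin{lemma}\label{lem:duality}
Let $h\in B_j$ be a non-zero-divisor, let $\mathcal N(h)\subseteq M\subseteq hB$ be an $\OO$-module, and let $f\in hB\setminus M$. There is a $b\in B_{j+\rho}$ with $\res(bf/h)=1$, with $|\res(bg/h)|<1$ for $g\in M$, and with
\[ |b/h|_\xi\,\|\omega\|_\xi\le1\quad\text{for all sheets }\xi. \]
This inequality is strict over every rational $u$ with $\mathcal B(h,u)\subseteq M$. If $h$ and the $G_j$ have coefficients in $\OO$, then so does $b$.
\end{lemma}
\begin{proof}
The Hahn--Banach theorem over $K$ gives a linear form $\ell$ on $hB$ with $\ell(f)=1$ and $\ell(M)\subseteq\varpi\OO$. By scaling, $|\ell(g)|\le\|g\|_u$ for all $g$ and $u$. Put $\beta(z)=\sum_a\ell(hzx^{-a})x^a$. Each term has norm at most $\|hz\|_u$ at every $u$. By \eqref{eq:degree}, $\beta(y^\gamma)$ is thus a polynomial of degree at most $j+|\gamma|$. As $\beta$ is $A$-linear, $\beta(z)=\omega(bz)$ for $b=\sum\beta(y^\gamma)y^{\gamma*}\in B_{j+\rho}$.

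The bound $|\omega(bz)|_u\le\|hz\|_u$ extends from $B$ to $L$ and to $L\otimes F_u$, which gives the inequality. If $\mathcal B(h,u)\subseteq M$, then $|\ell(g)|<\|g\|_u$ for $g\neq0$. For rational $u$ the values are discrete, so the ratio stays away from $1$. Taking $u=0$ gives the last claim.
\end{proof}

\begin{lemma}\label{lem:s}
For each sheet $\xi$ over a generic point $u$ there is an $s_\xi\in B_\rho$ such that $\res(s_\xi e_\xi)$ is a unit, and $|s_\xi|\,\|\omega\|$ is at most $1$ on all sheets, equal to $1$ on $\xi$, and less than $1$ on the other sheets over $u$. Moreover, some $\OO$-linear combination $s$ of the $s_\xi$ satisfies $|s|\ge|s_\xi|$ on all sheets, for all $\xi$.
\end{lemma}
\begin{proof}
Take $f\in B$ with $\|f-e_\xi\|_u<1$, and $M=\mathcal N(1)+\{g\in\mathcal B(1,u)\mid|g|_\xi<1\}$. Lemma~\ref{lem:negligible}, applied to the component of $B$ carrying $\xi$, shows $f\notin M$. Lemma~\ref{lem:duality} gives $s_\xi$. If $|s_\xi|_{\xi'}\|\omega\|_{\xi'}=1$ for another sheet $\xi'$ over $u$, then $z=e_{\xi'}s_{\xi'}/s_\xi$ is a limit of elements of $M$. But $\res(s_\xi z)$ is a unit, a contradiction.

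The $s_\xi$ have bounded coefficients, so their $\OO$-span has finitely many generators $s_i$. Each of the at most $(D\rho+1)^r$ coefficients of $\Nm(\sum\lambda_is_i)\in K[\lambda][x]$ has degree $D$ in $\lambda$. As $\kk$ is large, some $\lambda$ with entries in $\OO$ gives all of them their Gauss norm. For $s=\sum\lambda_is_i$ we get $\prod_\xi|s|_\xi^{[L_\xi:F_u]}=\prod_\xi\max_i|s_i|_\xi^{[L_\xi:F_u]}$ over every $u$. Hence $|s|=\max_i|s_i|$ on all sheets.
\end{proof}

From now on put $h=sh_0$ and $q=s^2h\in B_m$. The residue of $s_\xi/s$ is non-zero and algebraic over $\kk$ at $\xi$, and zero at the other sheets over $u$. So some polynomial $\varepsilon_\xi\in\OO[s_\xi/s]$ satisfies $\|\varepsilon_\xi-e_\xi\|_u<1$. It is bounded everywhere.

\begin{definition}[chambers, cells]
A \emph{chamber} is an open region of $\RR^r$ consisting of the points where a given term of $\Nm(h)$ strictly dominates. For a sheet $\xi$ over a generic point, the coordinates of $e_\xi/h$ in the basis $y^\gamma$ are formal Laurent series. A \emph{cell} $\sigma$ is a tuple of series arising in this way. We write it as $e_\sigma/h$, and we let $P_\sigma$ be the interior of its domain of convergence, which is convex.
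\end{definition}

\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item Each $P_\sigma$ contains every chamber which it meets. The sheets over a point $u$ of a chamber correspond bijectively to the cells with $u\in P_\sigma$, via $|z|_{\sigma,u}=\|e_\sigma z\|_u$.
\item The sheet $|\cdot|_{\sigma,u}$ extends continuously to $u\in\ov P_\sigma$. For $z\in B$ with $e_\sigma z\ne0$, the function $\log|z|_{\sigma,u}$ is convex and piecewise affine. It is affine if $z$ divides $h$. The set $\ov P_\sigma$ is a pointed rational polyhedron.
\item If $v$ lies in the closure of a chamber $C$, every sheet over $v$ is $|\cdot|_{\sigma,v}$ for a cell with $C\subseteq P_\sigma$.
\item On all sheets, $|s|\,\|\omega\|=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $e$ be an idempotent such that $e/h$ converges on an open convex set $P$, and let $ee_\xi=e_\xi$ at a generic $u\in P$. Then $z=e\varepsilon_\xi$ converges and is bounded on $P$. As $z^2-z$ is small at $u$, it is small on $P$ by the maximum principle. So the Newton iteration $z\mapsto3z^2-2z^3$ converges on $P$. Hence $e_\xi/h$ converges on $P$, and $z-e_\xi$ is small there.

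With $e=1$ and $P$ a chamber, this shows that every $e_\xi/h$ converges on its chamber. With $e=e_\sigma$, it shows that $e_\sigma$ is primitive at every generic point of $P_\sigma$, since a summand would persist at the point defining $\sigma$. So $\|e_\sigma z\|_u$ is multiplicative in $z$ at generic points, and by continuity on all of $P_\sigma$. This gives (1).

(2) The function is convex, and at generic points it agrees with one of finitely many affine functions, read off from the Newton polygon of $z$. If $z$ divides $h$, then $\log\|e_\sigma/z\|_u$ is convex as well. The convex set $\ov P_\sigma$ is a union of closed chambers. It lies in an orthant, because $\log|x_i-1|$ is affine on it.

(3) Given $\xi_0$ over $v$, weak approximation gives a $z_0\in L$ with $|z_0-1|_{\xi_0}<1$ and $|z_0|<1$ on the other sheets over $v$. On $C$ we have $\|z_0\|_u=\max_\sigma|z_0|_{\sigma,u}$. Let $u$ tend to $v$.

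(4) Keep $\xi_0$, $z_0$ and $\sigma$, and let $\xi$ be a sheet of $\sigma$ over a generic point of $C$. The series $\omega(s_\xi e_\sigma)$ is bounded on $P_\sigma$ and its constant term is a unit. For $u\in C$ near $v$, the element $z_0\varepsilon_\xi-e_\sigma$ is small, so $|\omega(s_\xi z_0\varepsilon_\xi)|_u=1$. By continuity this holds at $v$, where the sheets other than $\xi_0$ contribute less than $1$. Thus $1\le|s_\xi|_{\xi_0}\|\omega\|_{\xi_0}\le|s|_{\xi_0}\|\omega\|_{\xi_0}\le1$.
\end{proof}

For each cell fix a generic $u_\sigma\in P_\sigma$ and an $f_\sigma\in shB$ such that $f_\sigma-e_\sigma$ is small at $u_\sigma$.

\begin{lemma}\label{lem:outside}
If $u_1\in\QQ^r\setminus\ov P_\sigma$, then $f_\sigma\notin\mathcal B(h,u_1)+\mathcal N(h)$.
\end{lemma}
\begin{proof}
Suppose $f_\sigma=\sum f_i$ in $hB$, with $f_1$ bounded at $u_1$ and $f_i$ small at $u_i\in\QQ^r$ for $i\ge2$. Map $B$ to $A^+$ through the component carrying $\sigma$. Let $Q\subset P_\sigma$ be a rational cube on which $f_\sigma-e_\sigma$ is small. Choose $\epsilon\in K^*$ with $|\epsilon|<|h|^2$ on all sheets over $\Conv(Q,u_1,\dots,u_k)$, and let $w_1,w_2$ be the roots of $T^2-hT+\epsilon$. They are units of $A^+$. On each of these sheets, one $w_j/h$ has residue $1$ and the other has residue $0$.

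Proposition~\ref{prop:continue} therefore applies to $f_\sigma w_j/h=\sum f_iw_j/h$ for $j=1,2$. By Newton iteration we obtain idempotents $e_1,e_2$ on $\Pi$, with $e_1+e_2=e_\sigma$ at $v$. The norm of $e_1w_2/w_1$ is continuous on $\Pi$, is never $1$, and is less than $1$ at $v$. Hence $e_1/h=e_1w_1^{-1}\sum_i(-w_2/w_1)^i$ converges on $\Pi$, and likewise $e_2/h$. So a fixed finite extension of $K(t')[x^{\pm1},t_1^{\pm1}]$ contains a sequence $E_i$ which is Cauchy at each point of $\Pi$ and tends to $e_\sigma/h$ at $v$.

For $z\in B$, the coefficients of $\Nm(1+TzE_i^2)$ thus tend to Laurent series which converge on $\Pi$. Evaluating at $v$, the limit is a positive power of $\det(1+Tze_\sigma/h^2)$, taken on $L\otimes F_{u_\sigma}$. One coefficient of this power is a non-zero integer multiple of $\Tr(ze_\sigma/h^2)$, or in characteristic $p$ of a $p^a$-th power of it. So this trace converges on the projection of $\Pi$, the interior of $\Conv(Q,u_1)$. For $z=y^{\gamma*}h/J$ the traces are the coordinates of $e_\sigma/h$. Hence $u_1\in\ov P_\sigma$, a contradiction.
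\end{proof}

\begin{theorem}[peak functions]\label{thm:peak}
There are linearly independent $b_\sigma\in B_m$ such that $g_\sigma=b_\sigma/q$ is bounded everywhere, is small outside $\ov P_\sigma$, and satisfies $|g_\sigma|_{\sigma,u}=1$ on $\ov P_\sigma$. In particular, there are at most $D\binom{m+r}{r}$ cells.
\end{theorem}
\begin{proof}
Consider the functions in $(sh)^{-1}B$ which are bounded everywhere and have absolute value $1$ on $\sigma$. By the maximum principle, the last condition need only be checked at $u_\sigma$. For each rational $u\notin\ov P_\sigma$, one of these functions is small at $u$, by Lemmas~\ref{lem:outside}, \ref{lem:duality} and~\ref{lem:cells}(4). For each cell $\tau\ne\sigma$, one of them has absolute value less than $1$ on $\tau$ throughout $P_\tau$. Indeed, by the maximum principle one point of $P_\tau$ suffices. If $P_\tau$ misses $P_\sigma$ we have just found such a function. Otherwise take $s_\xi/s$ at a common generic point. Now put
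\[ M=\mathcal N(sh)+\sum_{u\in\QQ^r\setminus\ov P_\sigma}\mathcal B(sh,u)+\sum_{\tau\ne\sigma}\OO f_\tau. \]
Suppose $f_\sigma\in M$. Choose a function as above for each $u$ and $\tau$ occurring in the sum, and let $g$ be their geometric mean, taken over the component carrying $\sigma$. Then $shg\in A^+$. Multiplied by $g$, each summand lies in $A^+$ and is small somewhere. So $f_\sigma g$ is negligible and has norm $1$ at $u_\sigma$, contradicting Lemma~\ref{lem:negligible}.

Thus Lemma~\ref{lem:duality} applies to $M$ and gives $b_\sigma$. The matrix with entries $\res(b_\sigma f_\tau/(sh))$ is the identity modulo $\varpi$, so the $b_\sigma$ are independent.
\end{proof}

\begin{corollary}\label{cor:neighbour}
Every facet $\varphi$ of $\ov P_\sigma$ is also a facet of some $\ov P_\tau$ on the opposite side, such that $|g_\tau|_{\sigma,u}=1$ holds exactly for $u\in\varphi$. In particular, $\ov P_\sigma$ has at most $D\binom{m+r}r$ facets.
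\end{corollary}
\begin{proof}
Take $v$ in the relative interior of $\varphi$, and a chamber which meets the opposite side and has $v$ in its closure. Lemma~\ref{lem:cells}(3) gives $\tau$ with $|\cdot|_{\tau,v}=|\cdot|_{\sigma,v}$. By the maximum principle $|g_\tau|_{\sigma,u}=1$ on $\varphi$, so $\varphi\subseteq\ov P_\tau$. By symmetry, the smallest face of $\ov P_\tau$ containing $v$ lies in $\ov P_\sigma$. It is thus a proper face containing $\varphi$, and equals $\varphi$. Finally $g_\tau$ is small on $\ov P_\sigma\setminus\varphi$.
\end{proof}

\begin{corollary}\label{cor:flags}
Let $R$ be an integer such that $P_\sigma^R=\ov P_\sigma\cap[-R,R]^r$ has dimension $r$, and let $m'=m+r+1$.
\begin{enumerate}
\item The polytope $P^R_\sigma$ has at most $D\binom{r^2m'+r}{r}$ complete flags of faces.
\item At each vertex $v$, some $r$ of the functions $g_\tau$ and $\varpi^Rx_i^{\pm1}$ attached to the facets through $v$ have algebraically independent residues. The coordinates of $v$ have a common denominator at most $Dm'^r$.
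\item The primitive directions of the unbounded edges of $\ov P_\sigma$ have entries of size at most $(Dm'^r)^2$.
\end{enumerate}
\end{corollary}
\begin{proof}
All absolute values are taken on $\sigma$. Each facet of $P_\sigma^R$ has a function in $(qx_1\cdots x_r)^{-1}B_{m'}$ whose absolute value is at most $1$, with equality exactly on that facet. So each face $\varphi$ has such a function $g_\varphi$, a product of at most $r$ facet functions.

(1) Consider the products $g_{\varphi_i}\cdots g_{\varphi_r}$ over all saturated chains $\varphi_i\subset\dots\subset\varphi_r$ starting at a given face $\varphi_i$. We claim that an $\OO$-linear combination with a unit coefficient has absolute value $1$ on $\varphi_i$. Divide by $g_{\varphi_i}$ and group the terms by $\varphi_{i+1}$. By descending induction, a group with a unit coefficient has absolute value $1$ on its face $\varphi_{i+1}$. In the relative interior of that face the other groups are smaller. The claim follows by continuity. Grouping once more by vertices shows that the products over complete flags are linearly independent. They have a common denominator and numerators in $B_{r^2m'}$.

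(2) Take a flag with $\varphi_0=\{v\}$, and let $g_i$ belong to a facet containing $\varphi_{i-1}$ but not $\varphi_i$. We claim that a non-zero polynomial in $g_i,\dots,g_r$ whose non-zero coefficients are units has absolute value $1$ on $\varphi_{i-1}$. By descending induction, its absolute value in the relative interior of $\varphi_i$ is that of the lowest power of $g_i$ which occurs. This tends to $1$ on $\varphi_{i-1}$.

Let $k$ be the least common denominator of $v$, and choose $a\in\ZZ_{\ge0}^r$ such that $a\cdot v$ has denominator $k$. The products $x^{ja}g^\gamma$ with $0\le j<k$ and $|\gamma|\le N$ are then linearly independent. So $k\binom{N+r}r\le D\binom{Nm'+O(1)}r$, and $N\to\infty$ gives the bound.

(3) For large $R$, subtract the vertices of $P_\sigma^{R}$ and $P_\sigma^{R+1}$ at which the edge leaves the box.
\end{proof}

\section{Tracing tropical varieties to cells}\label{sec:trop}

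In this section we reduce arbitrary ideals to the covers of Section~\ref{sec:cells}, and we count the resulting polyhedra.

\begin{convention}\label{con:ideal}
Let $I\ne0$ be generated by polynomials of degree at most $d$ in $n$ variables, where $d\ge2$. Split the variables into $x_1,\dots,x_{r-1}$ and $y_1,\dots,y_c$, with $c\ge1$, and add a new variable $x_r$. Let $\delta\in\{d+3,d+4\}$ be non-zero in $K$. For general linear combinations $l_0,\dots,l_c$ of the generators, put
\begin{equation}\label{eq:perturb}
B=A[y]/\langle y_j^\delta-1-x_rl_j\mid 1\le j\le c\rangle,\quad y_0=1+x_rl_0,\quad h_0=Jy_0\cdots y_c\prod_i(x_i-1).
\end{equation}
\end{convention}

The norm of $h_0$ is non-zero at $x_r=0$. So Convention~\ref{con:cover} holds after an unramified extension of $K$, with $D\le(3d)^c$ and $m=O(nd)$.

\begin{definition}[relevant cells]
A cell $\sigma$ is \emph{relevant} if $\ee_r$ lies in the recession cone of $\ov P_\sigma$, the affine functions $\log|y_1|_{\sigma,u},\dots,\log|y_c|_{\sigma,u}$ do not depend on $u_r$, and $\log|y_0|_{\sigma,u}$ has slope less than $1$ in $u_r$. Its polyhedron is
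\[ \Gamma_\sigma=\{(u_1,\dots,u_{r-1},\log|y_1|_{\sigma,u},\dots,\log|y_c|_{\sigma,u})\mid u\in\ov P_\sigma\}\subset\RR^n. \]
\end{definition}

\begin{proposition}\label{prop:union}
The set $\Trop_\nu(I)$ is the union of the $\Gamma_\sigma$ over all splittings and all relevant cells. The $l_j$ are general enough with high probability if their coefficients are drawn from a set of size $d^{O(n)}$.
\end{proposition}
\begin{proof}
\emph{Step 1, valid in every residue characteristic.} Let $F'=K(x_1,\dots,x_{r-1})$. Consider the $D$ solutions of \eqref{eq:perturb} over the algebraic closure of $F'(\!(1/x_r)\!)$, and their finite limits for $x_r\to\infty$. Every isolated zero of $l_1,\dots,l_c$ over $\ov{F'}$ is such a limit. Indeed, by Krull's theorem it lies on a curve of zeros of the $l_j-\epsilon(y_j^\delta-1)$, and this curve is not contained in $\epsilon=0$.

We ask that $l_j$ vanishes on no component of $V(l_1,\dots,l_{j-1})$ through an isolated zero of $I$ over $\ov{F'}$. Then all those zeros are limits. We also ask that $l_0$ vanishes at no limit outside $V(I)$. By B\'ezout's theorem, each $l_j$ has to avoid $d^{O(n)}$ hyperplanes.

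For generic $u\in\RR^{r-1}$, extend $|\cdot|_u$ to $\ov{F'}$. Let $\Sigma_u$ consist of the points $(u,\log|\zeta|)$, where $\zeta$ is a limit in the torus with $l_0(\zeta)=0$. Then $\Sigma_u\subseteq\Trop_\nu(I)$. Conversely, let $Y$ be a component of $V(I)$ in the torus. Its tropical variety is pure of dimension $\dim Y$ \cite{BG}, so the points at which some $\dim Y$ coordinates are generic are dense in it. Such a point is $\log|z|$ for a point $z$ of $Y$ whose corresponding coordinates are algebraically independent. Thus $z$ is the generic point of $Y$, and it is an isolated zero of $I$ over $\ov{F'}$ for this splitting. So the union of all $\Sigma_u$ is dense in $\Trop_\nu(I)$.

\emph{Step 2.} Put $\ord z=(\deg_{x_r}z,\log|\text{leading coefficient of }z|_u)$, and identify $(a,b)$ with the germ of $aE+b$ at $E=\infty$. For $z\in F$ this is the germ of $\log|z|_{(u,E)}$. For large $E$ the points $(u,E)$ stay in one chamber. By Newton polygons, for $z\in B$ the germs of $\log|z|_{\sigma,(u,E)}$ on the cells over that chamber are the values of $\ord z$ on the solutions. Taking for $z$ a monomial in $y_0,\dots,y_c$ with general exponents, the same holds for the vector $(y_0,\dots,y_c)$. A solution contributes to $\Sigma_u$ exactly if $y_1,\dots,y_c$ have degree $0$ in $x_r$ and $y_0$ has degree less than $1$. So $\Sigma_u$ is the fibre of $\bigcup\Gamma_\sigma$ over $u$. Now take closures.
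\end{proof}

\begin{theorem}\label{thm:count}
There is an absolute constant $C$ with the following property. Let $K$ be any field with a real valuation, and let $I$ be generated in degree at most $d$ in $n$ variables. Then $\Trop_\nu(I)$ is a union of at most $(Cd)^n$ convex polyhedra, each with at most $(Cd)^{n+1}$ facets.
\end{theorem}
\begin{proof}
First let $K$ be as in Convention~\ref{con:field}. For $j\le n$ and $m=O(nd)$ we have $\binom{m+j}j\le O(d)^jn^j/j!\le O(1)^nd^j$. So Corollary~\ref{cor:neighbour} bounds the number of facets as claimed.

To count the relevant cells, take an integer $E$ so large that all of their $P_\sigma$ meet $u_r=E$. Let $K'$ be the completion of $K(x_r)$ for the weight $E$. Apply Section~\ref{sec:cells} over $K'$, with $r-1$ variables and with $h$ in place of $h_0$. Each relevant $e_\sigma$ is primitive on the slice, so it defines a cell over $K'$, and this cell determines the series $e_\sigma/h$. Hence there are at most $D\binom{O(nd)+r-1}{r-1}\le O(d)^n$ relevant cells. There are fewer than $2^n$ splittings.

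The normals of the chambers and the slopes of the $\log|y_j|$ lie in a finite set depending only on $n$ and $d$. So for fixed $n$ and $d$, the assertion about the valuations of the zeros of $I$ is a first-order sentence on algebraically closed valued fields. We have proved it for the algebraic closures of $\QQ_p$ and $\FF_p(\!(t)\!)$. The theory of non-trivially valued algebraically closed fields is complete once both characteristics are fixed \cite{Rob}. So the sentence holds in every positive residue characteristic, and by compactness in residue characteristic zero. Finally, $\Trop_\nu(I)$ is invariant under valued field extensions.
\end{proof}

\section{Computation of tropical varieties}\label{sec:comp}

In this section we traverse the cells, as \cite{BJSST,MR} traverse Gr\"obner cones. We need a bound on the vertices, a test whether two sheets lie in the same cell, and a way to recover a cell from that test.

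\begin{convention}
The generators have coefficients in $\ZZ$, $\FF_p[t]$ or $\ZZ[t]$, for the fields $\QQ_p$, $\FF_p(\!(t)\!)$ and $\QQ(\!(t)\!)$ respectively. Let $S$ be the input length, with $p$ and all integers in binary and polynomials in $t$ written densely. A quantity is \emph{moderate} if it is bounded by $(nd)^{O(n)}S^{O(1)}$. Until Theorem~\ref{thm:main} we treat $\QQ_p$. So $B$ is defined over $\ZZ$, and $K=\QQ_p(\zeta)$ is unramified of degree $O(n^2\log d)$, where $\zeta$ is a root of an integer polynomial with coefficients in $[0,p)$.
\end{convention}

\begin{lemma}\label{lem:size}
The vertices of all $\ov P_\sigma$ have coordinates of moderate size.
\end{lemma}
\begin{proof}
The trace of $L_\xi$ has operator norm between $|[L_\xi:F_u]|$ and $1$. By Lemma~\ref{lem:cells}(4), $|J|\le|s|\le2^D|J|$ on all sheets. So $q_0=J^3h_0$, which is defined over $\ZZ$, satisfies $|q_0|\le|q|\le2^{3D}|q_0|$. The space $W=\{b\in B_m\mid\sup_u\|b/q_0\|_u<\infty\}$ contains $q$ and all $b_\tau$.

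\emph{Step 1: $W$ has a rational basis of moderate bit size.} Let $\eta$ be the primitive direction of an unbounded edge of a cell. It is moderate by Corollary~\ref{cor:flags}(3). For $f\in L$, let $\deg_\eta f$ be the asymptotic slope of $\log\|f\|$ in direction $\eta$. By convexity on the cells, $b\in W$ if and only if $\deg_\eta(b/q_0)\le0$ for all such $\eta$.

Let $X$ be a monomial of $\eta$-degree $1$. The conjugates of $f$ are Puiseux series in $1/X$ with denominators at most $D$, and $\deg_\eta f$ is the largest exponent of $X$ in them. The derivation $\theta=\sum\eta_ix_i\partial_i$ acts as $X\partial_X$. Let $\deg'f$ be the largest $\eta$-degree of the coordinates $\Tr(fy^{\gamma*}/J)$ of $f$. It differs from $\deg_\eta f$ by at most a moderate integer $T$.

Let $\Theta$ be the product of the $i\theta+j$ with $1\le i\le D$ and $0\le j\le2Ti$. It kills all terms with exponent in $[-2T,0]$, and none with positive exponent. Hence $\deg_\eta f\le0$ if and only if $\deg'\Theta f<-T$. For $f=b/q_0$, the coordinates of $\Theta f$ have a moderate power of $\Nm(q_0)$ as denominator. Their numerators are linear in $b$, with integer coefficients of moderate bit size. So $W$ is defined by linear equations of moderate bit size. By Cramer's rule, its reduced echelon basis has moderate bit size.

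\emph{Step 2: approximation.} For a basis element $b$, the characteristic polynomial of $b/q_0$ has coefficients $a_j/\Nm(q_0)$, where $a_j\in\QQ[x]$ has coefficients of moderate bit size. As $b\in W$, the Newton polytope of $a_j$ lies in that of $\Nm(q_0)$. So $\log\|b/q\|_u$ has a moderate upper bound independent of $u$. The elements $q$ and $b_\tau$ have coordinates in $\OO$. Truncating these gives $q'$ and $b'_\tau$ over $\QQ[\zeta]$, of moderate bit size, such that $(q'-q)/q$ and $(b'_\tau-b_\tau)/q$ are small everywhere.

\emph{Step 3.} At a vertex $v$, some $r$ quotients $a_i=b'_{\tau_i}/q'$ have algebraically independent residues, by Corollary~\ref{cor:flags}(2). So the sheet induces the Gauss norm of weight $0$ on $\QQ(a)$. Consider the equations of $\zeta$ and of $B$ together with $b'_{\tau_i}=a_iq'$. They form a square system over $\QQ[a]$ in $n+2$ unknowns, of degree $(nd)^{O(1)}$ and of moderate bit size. The solution $(\zeta,x,y)$ is isolated, since a map from an $r$-dimensional variety to $\mathbb A^r$ has finite generic fibre.

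Clear denominators and perturb this system as in \eqref{eq:perturb}. Our solution is a limit. So $x_i$ is a root of the leading coefficient, with respect to the perturbation variable, of the characteristic polynomial of $x_i$. This is a non-zero polynomial over $\ZZ[a]$ with coefficients of moderate bit size. As $x_i\ne0$, its Newton polygon gives a moderate bound on $|v_i|$.
\end{proof}

Fix a moderate integer $R$ such that all vertices lie in the interior of the box $[-R,R]^r$. Then $\ov P_\sigma$ is obtained from $P^R_\sigma$ by dropping the inequalities of the box. Fix a moderate $H$ which bounds $r$, $R$, the number of cells and, for each $P_\sigma^R$, the number of faces, the denominators of the vertices and the coefficients of integral facet inequalities.

We work on a grid $\frac1N\ZZ^r+\frac1{N'}\gamma$. Here $N$ and $N'$ are distinct primes, each of the size of a large fixed power of $H$, and $\gamma$ is random modulo $N'$. With high probability no facet normal is orthogonal to $\gamma$ modulo $N'$. Then no grid point lies on the boundary of a cell.

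\begin{lemma}\label{lem:oracle}
The following can be done in moderate time, with error probability below any prescribed inverse moderate bound.
\begin{enumerate}
\item For a grid point $u$ in the box, list the cells with $u\in P_\sigma$ and the values $|y_j|_{\sigma,u}$.
\item For $\sigma$ listed at $u$ and $\tau$ listed at $u'$, decide whether $\sigma=\tau$, provided that all $u\pm\ee_i/N$ lie in $P^R_\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Specialise $x_i$ to $\mathbf x_i=a_ip^{-u_i}$, where the $a_i$ are random units in an unramified extension of moderate degree. The series $e_\sigma/h$ with $u\in P_\sigma$ converge at $\mathbf x$. So $B$ becomes an \'etale algebra $\mathcal E=\prod_\sigma e_\sigma(\mathbf x)\mathcal E$.

On each field factor of $e_\sigma(\mathbf x)\mathcal E$ we have $|b|\le|b|_{\sigma,u}$. If $e_\sigma b\neq0$, equality holds on all of them unless the initial form of the norm of $e_\sigma b$ vanishes at $\ov a$. For $b\in B_m$, this form divides the initial form of the lowest non-zero coefficient of the characteristic polynomial of $b$. So up to a monomial it has degree at most $Dm$. It depends only on $b$ modulo elements of smaller absolute value, and up to scaling there are at most $(\#\kk)^{\dim B_m}$ such classes. By the Schwartz--Zippel lemma, an extension of moderate degree makes equality hold for all $\sigma$ and all $b\in B_m$ at once, with the required probability.

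The algebra $\mathcal E$ comes from a $\QQ$-algebra of moderate dimension and bit size. Its $p$-maximal order is computable in polynomial time \cite{BL}. Factoring over finite fields and Hensel lifting then give its field factors and their valuations to any moderate precision.

Let $\Lambda\subset B_m$ be the lattice of elements with coefficients in $\OO$. It contains $s$, $s_\xi$, $qs_\xi/s$ and $b_\sigma$. Over the box, the logarithms of $|J|$, $|h_0|$ and $|s|$ are moderate, because $|s|\ge|J|$ and $|z|_\xi\ge|\Nm z|_u/\|z\|_u^{D-1}$. Upper bounds on absolute values define explicit sublattices of $\Lambda$. So each of the following tests is linear algebra modulo a moderate power of $p$.

Two field factors belong to the same cell if and only if they induce the same absolute value on $\Lambda$. If they do not, then $s$ or some $s_\xi$ distinguishes them within moderate precision. This gives (1), and it gives $e_\sigma(\mathbf x)$. Next,
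\[ |s|_{\sigma,u}=\min\{|b|_{\sigma,u}\mid b\in\Lambda,\ |\omega(e_\sigma b)(\mathbf x)|\ge1\}. \]
Every such $b$ has $|b|\ge|s|$ by Lemma~\ref{lem:cells}(4). The minimum is attained by $s_\xi$, since $\omega(e_\sigma s_\xi)$ is a unit plus terms which are small on $P_\sigma$. So we know $|q|$ on all sheets over a grid point.

Finally, $\sigma\ne\tau$ if and only if some $b\in\Lambda$ satisfies
\[ \|b/q\|_{u\pm\ee_i/N}\le1\ \text{ for all }i,\qquad|b/q|_{\sigma,u}\ge1,\qquad|b/q|_{\tau,u'}<1. \]
For $\sigma=\tau$ this contradicts convexity. For $\sigma\neq\tau$ take $b_\sigma$ if $P_\sigma$ and $P_\tau$ are disjoint, and otherwise $qs_\xi/s$ at a common generic point.
\end{proof}

\begin{lemma}\label{lem:learn}
Let $\sigma$ be listed at a grid point $u$ whose distance from the boundary of $P^R_\sigma$ is at least $H^{-O(1)}$. Then $P_\sigma^R$, its faces and the affine functions $\log|y_j|$ on it can be computed in moderate time, with error probability as in Lemma~\ref{lem:oracle}.
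\end{lemma}
\begin{proof}
The affine functions are determined by their values at $u$ and $u+\ee_i/N$. Let $\ell\ge0$ run over the integral facet inequalities, and put $\mu(v)=\max_\ell(1-\ell(v)/\ell(u))$. Then $P_\sigma^R=\{\mu\le1\}$, and $\mu$ has Lipschitz constant $H^{O(1)}$. Lemma~\ref{lem:oracle} decides membership for grid points. So bisection on the ray from $u$ through $v$, with rounding to the grid, gives $\max(1,\mu(v))$ up to an error $H^{O(1)}/N$.

Maintain a polytope $P'\supseteq P^R_\sigma$, cut out of the box by the facet inequalities found so far. Let $v$ be a vertex of $P'$ outside $P^R_\sigma$. The sum of $r$ independent inequalities which are tight at $v$ is positive on $P_\sigma^R$. It is thus at least $1/H$ there, and so $\mu(v)\ge1+H^{-O(1)}$. Hence we can tell whether a vertex of $P'$ lies in $P^R_\sigma$.

If it does not, pick a random point within distance $H^{-O(1)}$ of it. The gradients of the at most $H$ pieces of $\mu$ differ by at least $H^{-O(1)}$. So with high probability $\mu$ is affine on a ball of radius $H^{-O(1)}$ around that point. Finite differences approximate this piece. Continued fractions recover the ratios of the coefficients of $\ell$ exactly. This is a new facet inequality, which we add to $P'$.

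To find such vertices, enumerate the faces of $P'$ from the top down by linear programming. For each face test a set of vertices which spans it affinely. A face which passes has the same affine hull as a face of $P^R_\sigma$. So after at most $H+1$ faces we either find a new inequality or know that $P'=P_\sigma^R$. There are at most $H+1$ rounds.
\end{proof}

\begin{algorithm}[Trop]\label{alg:trop}\

\noindent\textbf{Input:} generators of $I$.

\noindent\textbf{Output:} convex polyhedra whose union is $\Trop_\nu(I)$.

\noindent For each splitting of the variables:
\begin{enumerate}
\item Choose $l_0,\dots,l_c$ and the grid at random. Put a random grid point of the box on a working list.
\item Remove a point $u$ from the list. Compute $P^R_\sigma$ and the functions $\log|y_j|$ for all cells over $u$. Output $\Gamma_\sigma$ if $\sigma$ is relevant and $\Gamma_\sigma$ is new.
\item For each new polytope $P^R_\sigma$ and each of its facets not on the boundary of the box, take the barycentre of $r$ affinely independent vertices of the facet. Add to the list a random grid point beyond the facet, within distance $H^{-5}$ of the barycentre.
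\item Repeat from (2) until the list is empty.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $I$ be any ideal generated by polynomials of degree at most $d$ in $n$ variables over $\QQ_p$, $\FF_p(\!(t)\!)$ or $\QQ(\!(t)\!)$, given by an input of length $S$. A randomised algorithm computes, with probability at least $2/3$ and with $(nd)^{O(n)}S^{O(1)}$ bit operations,
\begin{enumerate}
\item at most $(Cd)^n$ polyhedra, each given by $d^{O(n)}$ inequalities, whose union is $\Trop_\nu(I)$;
\item simplicial cones whose union is the closed cone over $\{-1\}\times\Trop_\nu(I)$, that is, the set $\Trop(\pi^{-1}I)$ of \cite{MR}.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{The field $\QQ_p$.} With high probability, all points on the list have distance at least $H^{-O(1)}$ from the at most $H^2$ facet hyperplanes. The exponent does not depend on $N$, so Lemma~\ref{lem:learn} applies if $N$ is large enough. Suppose that a facet in (3) is also a facet of $P^R_\tau$ on the opposite side. The other inequalities of $P^R_\tau$ are at least $H^{-2}$ at the barycentre, so the new point lies in $P^R_\tau$.

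Now take any cell, and a general segment from a point of its polytope to the starting point. Whenever the segment leaves the current cell, pass to the neighbour given by Corollary~\ref{cor:neighbour}. This chain ends over the starting point, and the algorithm finds it in reverse. So all cells are found, in moderate time. Proposition~\ref{prop:union} and the proof of Theorem~\ref{thm:count} give (1).

For (2), note that a pointed polyhedron with a recession vector $\eta$ is the union of the $\varphi+\RR_{\ge0}\eta$ over the facets $\varphi$ not parallel to $\eta$. A polytope is the union of the pyramids from a vertex over the facets not containing it. Apply this recursively to each relevant $\ov P_\sigma$, starting with $\eta=\ee_r$, and map the pieces to $\Gamma_\sigma$. The cones over them are simplicial. The pieces are indexed by complete flags, so their number is moderate by Corollary~\ref{cor:flags}(1).

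\emph{The field $\QQ(\!(t)\!)$.} Form $B$ over $\ZZ[t]$, and let $\Phi=\Nm(1+\sum_{j=0}^cY_jy_j)$. Give $Y_j$ a weight $\lambda_j$ in the value group of $\ord$. The number of solutions with $\ord y_j<-\lambda_j$ for all $j$ is $D$ minus the $Y$-degree of the initial form of $\Phi$. So the sets $\Sigma_u$ depend only on the valuations of the coefficients of $\Phi$. These are unchanged by $t\mapsto p$ if the prime $p$ divides none of the non-zero integer coefficients of $\Phi\in\ZZ[t,x,Y]$. As $\Phi$ has moderate degree and its coefficients have moderate bit size, a random prime with $(n\log(dS))^{O(1)}$ bits will do. Substitute it in $B$ and run the $p$-adic algorithm.

\emph{The field $\FF_p(\!(t)\!)$.} Form $B$ over $\FF_p[t]$, and regard $t$ as one more $x$-variable over $K=\kk(\!(\varpi)\!)$, with $\kk$ finite and large. Give $t$ the degree $1/\kappa$, where $\kappa\ge1$ bounds the $t$-degrees of the $l_j$. In \eqref{eq:degree}, this multiplies the dimension bound and the weight of $t$ by $\kappa$. The proofs of Section~\ref{sec:cells} are unchanged, and its bounds grow by powers of $\kappa$.

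Here $B$ is defined over $\kk$. At a generic point, $L_\xi$ consists of the convergent Laurent series in $\varpi$ over the corresponding field for the trivially valued $\kk$, and $\omega$ acts coefficientwise. So $\|\omega\|_\xi$ can be computed over $\kk$. Therefore $\log|\Nm(s)|_u=-\sum[L_\xi:F_u]\log\|\omega\|_\xi$ is positively homogeneous in $u$. All chambers and cells are thus cones, which replaces Lemma~\ref{lem:size}.

Lemmas~\ref{lem:oracle} and~\ref{lem:learn} and the traversal work with $\FF_p[\varpi]$ in place of $\ZZ$. On $\FF_p[t]$, the weight $-1$ induces the $t$-adic valuation. So by the proof of Proposition~\ref{prop:union}, the relevant cones on which $t$ has negative weight give (2), and their slices give (1). The counts in (1) follow from the slicing argument of Theorem~\ref{thm:count}, applied to $t$.
\end{proof}

\begin{corollary}\label{cor:complex}
Over the same fields, a polyhedral complex with support $\Trop_\nu(I)$ can be computed in randomised time $d^{O(n^2)}S^{O(1)}$.
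\end{corollary}
\begin{proof}
The $d^{O(n)}$ hyperplanes in Theorem~\ref{thm:main}(1) form an arrangement with $d^{O(n^2)}$ faces. Keep the faces which lie in one of the polyhedra.
\end{proof}

\section{Optimality of the bounds}\label{sec:opt}

We end with three examples over $\QQ_p$. Put $k=\lfloor n/3\rfloor$, and set unused variables equal to $1$.

\begin{example}[polyhedra]\label{ex:points}
The equations $\prod_{i=0}^{d-1}(z_j-p^i)=0$ for $j=1,\dots,n$ have a tropical variety of $d^n$ points. So Theorem~\ref{thm:count} is sharp up to the value of $C$.
\end{example}

\begin{example}[simplicial cones]
The line $z_2=z_1-1$, $z_3=z_1-p$ tropicalises to one bounded edge and four rays not parallel to it. The tropical variety of a product of $k$ copies has dimension $k$ and contains a $k$-cube. It meets the affine hull of the cube in nothing else. By Hadamard's inequality, at least $k!/k^{k/2}$ simplices are needed to cover the cube. Together with Example~\ref{ex:points}, this shows that inputs of polynomial length can require $(nd)^{\Omega(n)}$ cones. So the running time in Theorem~\ref{thm:main}(2) is optimal up to the constant in the exponent.
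\end{example}

\begin{example}[polyhedral complexes]
Take variables $a_j,b_j,z_j$ for $j=1,\dots,k$, put $b_0=1+p$, and consider
\begin{gather*}
(a_j-1)(a_j-1-p)=0,\qquad\sum_j(a_j-1)=p,\\
\prod_{i=0}^{d-1}\bigl(b_j-1-p^{id^{j-1}}(b_{j-1}-1)\bigr)=0,\qquad\sum_j(a_j-1)z_j=b_k-1.
\end{gather*}
All $a_j$ and $b_j$ are units. Exactly one $a_j$ differs from $1$, and $b_k-1=p^{1+i}$ with $0\le i<d^k$ arbitrary. So the tropical variety is the union of the hyperplanes $w_j=-i$ in $\{0\}\times\RR^k$. Each of their $d^{k^2}$ crossing points is a vertex of every polyhedral complex with this support, while the input has length $d^{O(n)}\log p$. Hence Corollary~\ref{cor:complex} is also optimal up to the constant in the exponent. In particular, no traversal of a Gr\"obner fan or Gr\"obner complex can reach the running time of Theorem~\ref{thm:main}.
\end{example}

\end{document}
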